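# Unbounded Stability Gain from Complete System Asymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** In some symmetric oscillator networks, synchronization is stable only if the oscillators are nonidentical. Here we determine how strong this effect can be and how much asymmetry it requires. In the directed rings where it was discovered, $n$ identical oscillators withstand a destabilizing coupling of order $n^{-2}$, whereas the optimum for nonidentical oscillators converges to an explicit positive constant. The largest such gain among all unweighted uniform networks is asymptotically $3\sqrt6\,n^2/4\pi^2$, and no undirected network gains more than a factor of two. We also bound the stability landscape of the ring from both sides by one elementary function of the oscillator parameters. It follows that, over almost all of the coupling range in which a large ring can be stabilized, every permutation symmetry of the system must be broken.

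---

The symmetry of a system guarantees neither the symmetry of its stable states nor the stability of its symmetric ones. Nishikawa and Motter [1] found that it can even be the obstacle. They exhibited rings of identically coupled oscillators that synchronize stably for suitable nonidentical parameters and for no identical ones. This *asymmetry-induced symmetry*, or converse symmetry breaking, has since been found in multilayer networks [2], electromechanical experiments [3], power grids [4], delay-coupled oscillators [5], and quantum oscillators [6].

The closest general theory is that of Montanari, Zanin, and Motter [7]. They showed that the effect requires a nonconvex stability landscape, and that the best homogeneous parameter choice is a saddle point for a class of circulant networks containing all directed rings. Small heterogeneities therefore yield some improvement. The size of the attainable improvement has been estimated by numerical optimization [1,4,7], which gives no upper bound on a nonconvex landscape. Here we solve the global problem for large rings. We prove that the gain grows quadratically with network size, identify a network that asymptotically maximizes it, and determine the asymmetry needed to reach each level of stability.

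We use the model of Ref. [1],

$$
\begin{aligned}
\dot\theta_i&=\omega+r_i-1-\gamma r_i\sum_{j=1}^n\sin(\theta_j-\theta_i),\\
\dot r_i&=b_ir_i(1-r_i)+\varepsilon r_i\sum_{j=1}^nA_{ij}\sin(\theta_j-\theta_i),
\end{aligned}\tag{1}
$$

with $n\ge3$, $b_i>0$, $\gamma,\varepsilon>0$, and $A_{ij}\ge0$. The synchronous state $\theta_i=\theta_0+\omega t$, $r_i=1$ is called stable if its largest Lyapunov exponent $\Lambda$, excluding the common phase shift, is negative. We set $\varepsilon=1$, which amounts to measuring $\gamma$ and $b_i$ in units of $\sqrt\varepsilon$ [1]. A network is *uniform* if its symmetries can carry any node to any other. The *ring* with directionality $0<\delta\le1$ is the uniform network with $A_{i,i\pm1}=1\pm\delta$.

Synchronization is opposed by the total repulsion $\Gamma:=n\gamma$. The *threshold* of a class of profiles $\boldsymbol b=(b_1,\dots,b_n)$ is the supremum of the $\Gamma$ at which some member of the class is stable. We write $\Gamma_{\rm hom}$ for the threshold of identical oscillators and $\Gamma_{\rm het}$ for that of all profiles, and we call $\Gamma_{\rm het}/\Gamma_{\rm hom}$ the *gain*. Throughout, $c$ and $C$ are positive constants that depend only on $\delta$ and may change between occurrences. The same holds for the constants implied by $O(\cdot)$ and by $\asymp$, which denotes equality up to constant factors.

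Our first result gives both thresholds. *For every ring,*

$$
\Gamma_{\rm hom}=\frac{4\pi^2}{3\sqrt3\,\delta\,n^2}\left[1+O(n^{-2})\right],\qquad
\Gamma_{\rm het}=\sqrt{1+\delta}-\sqrt{1-\delta}+O(n^{-1}).\tag{2}
$$

The proofs are in Secs. S2 and S6 of the Supplemental Material. The effect is already large at the sizes considered in Ref. [1]. For $n=63$ and $\delta=0.3$, Eqs. (S4) and (S15) give a gain above $48$.

The optimum is approached by making one $b_i$ very large, which effectively opens the ring into a chain. This construction combines two known ideas: a strong impurity acts as a boundary in a nonreciprocal ring [9], and an asymmetrically coupled chain with a leader has a size-independent stability margin [8]. The new part of Eq. (2) is the matching upper bound. No choice of the $n$ parameters does asymptotically better.

Can another network gain more? *Among all connected, unweighted, uniform networks of $n$ nodes,*

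$$
\max\frac{\Gamma_{\rm het}}{\Gamma_{\rm hom}}=\left[\frac{3\sqrt6}{4\pi^2}+o(1)\right]n^2,\tag{3}
$$

*and the unidirectional ring attains this asymptotic value. For every connected undirected network, with arbitrary weights, the gain is at most $2$* (Sec. S7). Directionality is thus necessary for a large gain in system (1).

We next describe the stability landscape as a whole. Let $b_{(1)}\ge b_{(2)}\ge\cdots$ be the ordered parameters, and define

$$
\Phi(\boldsymbol b):=\min\left\{\frac1{b_{(2)}},\ \frac1{S'}\ln\Bigl(1+\frac V{S'^2}\Bigr)\right\},\qquad
S':=\sum_{i\ge2}b_{(i)},\quad V:=\sum_{i\ge1} b_i^2 .\tag{4}
$$

*For every ring and every profile,*

$$
\text{stability}\ \Longrightarrow\ \Gamma\le C\,\Phi(\boldsymbol b),\qquad\quad
\Gamma\le c\,\Phi(\boldsymbol b)\ \text{ and }\ \min_ib_i\ge4\ \Longrightarrow\ \text{stability}.\tag{5}
$$

These bounds, proved in Secs. S3–S5, are uniform in $n$ and in the amount of heterogeneity. In the whole region $b_i\ge4$, the arrangement of the oscillators around the ring therefore affects the stability boundary by at most a constant factor. The bounds also limit what randomness can achieve. If the $b_i$ are drawn independently from a fixed distribution of finite variance, the law of large numbers makes $\Phi$ of order $n^{-2}$, so such disorder produces only a bounded gain.

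How much asymmetry does a large gain require? Let $m$ divide $n$ and let $1\le R\le\infty$. Denote by $\Gamma_{m,R}$ the threshold of the profiles that have $m$-fold rotational symmetry and contrast $\max_ib_i/\min_ib_i\le R$. *For every ring,*

$$
\Gamma_{1,R}\asymp\min\Bigl\{1,\ \frac1n\ln\Bigl(1+\frac Rn\Bigr)\Bigr\},\qquad
\Gamma_{m,R}\asymp\min\Bigl\{\frac R{n^2},\ \frac1{mn}\Bigr\}\quad(m\ge2)\tag{6}
$$

(Sec. S8). The gain is proportional to the contrast until $R$ reaches order $n/m$. It then saturates if any symmetry remains. If none remains, it continues to grow logarithmically, and withstanding a fixed $\Gamma$ requires a contrast exponential in $n$.

At unrestricted contrast, the threshold is inversely proportional to the order $m$ of the residual symmetry group, and it jumps by a factor of order $n$ when the last symmetry is removed. In particular, *for $C/n<\Gamma<\sqrt{1+\delta}-\sqrt{1-\delta}$, the fully symmetric state can be stabilized, but only by systems with no nontrivial permutation symmetry.* This interval is a fraction $1-O(1/n)$ of the range in which stabilization is possible at all.

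These conclusions concern linear stability and say nothing about the size of the basin of attraction. They are not specific to system (1), however. Our proofs bound the convergence rate of the damped network $\ddot{\boldsymbol x}+\mathbf B\dot{\boldsymbol x}+\mathbf L\boldsymbol x=0$, which also describes power grids and second-order consensus [4,7]. Equations (2), (3), and (6) hold for its optimal convergence rates, with the damping coefficients in place of the $b_i$. In such networks, the symmetry of the parameters can determine how stability scales with system size.

---

# Supplemental Material

## S1. Reduction to a damped network

Let $\mathbf L$ be the Laplacian of $\mathbf A$, let $\mathbf D=\operatorname{diag}(b_i)$, and let $\boldsymbol 1=(1,\dots,1)^T$. Scalars added to matrices stand for multiples of the identity $\mathbf I$, and $\mathbf i=\sqrt{-1}$. The Jacobian of the synchronous state is

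$$
\begin{pmatrix}\Gamma\mathbf I-\gamma\boldsymbol 1\boldsymbol 1^T&\mathbf I\\-\mathbf L&-\mathbf D\end{pmatrix}.
$$

The exponent $\Lambda$ is determined by the map induced on the quotient by the phase shift $(\boldsymbol 1,\boldsymbol 0)$. Deleting the term $\gamma\boldsymbol 1\boldsymbol 1^T$ leaves this map unchanged and moves the eigenvalue of the phase shift from $0$ to $\Gamma$. The characteristic polynomial becomes $\det[(\lambda-\Gamma)(\lambda+\mathbf D)+\mathbf L]$. With $\mu=\lambda-\Gamma$, $\beta_i=b_i+\Gamma$, and $\mathbf B=\operatorname{diag}(\beta_i)$, it reads

$$
F(\mu):=\det(\mu^2+\mu\mathbf B+\mathbf L)=\mu\prod_{j=1}^{2n-1}(\mu+z_j).\tag{S1}
$$

Thus $\Lambda=\Gamma-\sigma$, where $\sigma:=\min_j\operatorname{Re}z_j$ is the convergence rate of the damped network. Stability means $\sigma>\Gamma$.

From now on, unless stated otherwise, $S'$ and $V$ are computed from $\boldsymbol\beta$, and $S:=\sum_i\beta_i$.

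Suppose that all in-degrees equal $2$, as in the ring. Comparing coefficients in Eq. (S1) gives

$$
\sum_jz_j=S,\qquad \prod_jz_j=\sum_i\beta_i\det\mathbf L^{(i)},
$$

where $\mathbf L^{(i)}$ is $\mathbf L$ without row and column $i$. By the matrix-tree theorem, $0\le\det\mathbf L^{(i)}\le2^{n-1}$. If $\sigma>0$, every $|z_j|$ is at least $\sigma$, and the largest is at least $S/(2n-1)$. Hence

$$
\sigma\le\sqrt2\,(2n-1)^{1/(2n-2)}<3.\tag{S2}
$$

## S2. Threshold for identical oscillators

Let $b_i=b$ and $u=b-\Gamma$. The Laplacian eigenvalue $0$ contributes the stable exponent $-b$. Each other Laplacian eigenvalue $x+\mathbf iy$ contributes the roots of $\lambda^2+u\lambda+x+\mathbf iy-\Gamma b$. By the Routh–Hurwitz criterion for complex polynomials, both roots have negative real part if and only if

$$
u>0\quad\text{and}\quad u^2(x-\Gamma^2-\Gamma u)>y^2.\tag{S3}
$$

For the ring, $y^2=\delta^2x(4-x)$, and the smallest $x$ is $x_1=2-2\cos(2\pi/n)$. The second inequality becomes

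$$
x(u^2-4\delta^2+\delta^2x)>u^2(\Gamma^2+\Gamma u).
$$

If this holds at $x_1$, it holds at every $x\ge x_1$. For $\Gamma^2<x_1$, the maximum of $u^2(x_1-\Gamma^2-\Gamma u)$ over $u>0$ is $4(x_1-\Gamma^2)^3/(27\Gamma^2)$. Therefore $\Gamma_{\rm hom}$ is the unique root in $(0,\sqrt{x_1})$ of

$$
4(x_1-\Gamma^2)^3=27\,\Gamma^2\delta^2x_1(4-x_1).\tag{S4}
$$

This gives $\Gamma_{\rm hom}=O(x_1)$, and then the first formula in Eq. (2).

The same argument gives a comparison used in Sec. S7. If the $n-1$ nontrivial Laplacian eigenvalues of a network satisfy $x\ge x_1$ and $y^2\le x(4-x)$, then its $\Gamma_{\rm hom}$ is at least that of the ring with $\delta=1$.

## S3. Hermitian form of the ring

Set

$$
\rho=\sqrt{1-\delta^2},\qquad h=2-2\rho=\bigl(\sqrt{1+\delta}-\sqrt{1-\delta}\bigr)^2\in(0,2].
$$

We separate the two terms of the determinant that wind around the ring, as is customary for the Hatano–Nelson model [10]:

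$$
F(\mu)=\Delta(\mu)-(1+\delta)^n-(1-\delta)^n,\qquad
\Delta(\mu)=\operatorname{tr}\prod_{i=1}^n\begin{pmatrix}\mu^2+\beta_i\mu+2&-\rho\\ \rho&0\end{pmatrix}.\tag{S5}
$$

Let $\mathbf H$ be the Hermitian circulant matrix with $H_{ii}=2$ and $H_{i,i\pm1}=-\rho e^{\pm\mathbf i\pi/(2n)}$. Its spectrum lies in $[h,4]$. Its two winding terms cancel, so $\Delta(\mu)=\det(\mu^2+\mu\mathbf B+\mathbf H)$. Since $F(0)=0$, the polynomial $T:=\Delta/\Delta(0)$ has two representations,

$$
T(\mu)=\prod_{j=1}^{2n}(1+\tau_j\mu)=1+\Theta\mu P(\mu),\qquad P(\mu):=\prod_{j=1}^{2n-1}\Bigl(1+\frac\mu{z_j}\Bigr),\tag{S6}
$$

where $\Theta=\sum_j\tau_j$ is positive by Eq. (S7) below. The equation $T=1$ has the form of the eigenvalue equation of a unidirectional Markov cycle, here with possibly complex waiting times $\tau_j$. Spectral bounds for Markov cycles are studied in Ref. [11].

*Location of the zeros.* If $T(\mu)=0$, a unit null vector $\boldsymbol v$ gives

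$$
\mu^2+(\boldsymbol v^*\mathbf B\boldsymbol v)\,\mu+\boldsymbol v^*\mathbf H\boldsymbol v=0.
$$

Hence every nonreal zero has $|\mu|\ge\sqrt h$. If all $\beta_i\ge4$, the discriminant is nonnegative, so all $\tau_j$ are real and positive.

*Coefficients.* The matrix $\mathbf G=\mathbf H^{-1}$ has constant diagonal $\kappa\in[1/2,1/h]$, and its $2\times2$ principal minors lie in $[1/16,1/h^2]$. Put $W:=\sum_j1/z_j$. Expanding $T=\det(\mathbf I+\mu\mathbf{GB}+\mu^2\mathbf G)$ to second order gives

$$
\Theta=\kappa S,\qquad
\Theta W=\sum_{j<k}\tau_j\tau_k=n\kappa+\sum_{i<j}\beta_i\beta_j\bigl(\kappa^2-|G_{ij}|^2\bigr),\tag{S7}
$$

and $\sum_j\tau_j^2=\operatorname{tr}[(\mathbf{GB})^2]-2n\kappa$. Since $SS'/2\le\sum_{i<j}\beta_i\beta_j\le SS'$, we obtain

$$
cS'\le W\le \frac nS+CS',\qquad \kappa^2V-2n\kappa\le\sum_j\tau_j^2\le \frac V{h^2}.\tag{S8}
$$

*Counting real zeros.* For $t>0$, the value $T(-t)$ is a positive multiple of $\det\mathbf M(t)$, where

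$$
\mathbf M(t):=\mathbf H/t+t-\mathbf B.
$$

This Hermitian matrix is positive definite for small $t$, and its derivative is negative definite on $(0,\sqrt h)$. Each eigenvalue therefore crosses zero at most once on that interval, with nonzero slope. So for $t\le\sqrt h$, *the number of zeros of $T$ in $(-t,0)$, counted with multiplicity, equals the number of negative eigenvalues of $\mathbf M(t)$.* This has two consequences.

**(a)** There is at most one zero in $(-t_0,0)$, where $t_0:=\min\{h/\beta_{(2)},\sqrt h\}$. Indeed, $\mathbf M(t_0)$ is positive definite on vectors that vanish at the node carrying $\beta_{(1)}$.

**(b)** If $7/\beta_{(2)}\le\sqrt h$, there is a zero $-t$ with $h/\beta_{(2)}\le t\le7/\beta_{(2)}$. Indeed, at $t'=7/\beta_{(2)}$, the restriction of $\mathbf M(t')$ to the two most damped nodes is at most $t'-3/t'<0$. There are thus two zeros in $(-t',0)$, and (a) applies.

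## S4. Sufficient condition for stability

We show that

$$
\sigma\ge c\,\Phi(\boldsymbol\beta)\qquad\text{if all }\beta_i\ge4.\tag{S9}
$$

Order the positive numbers $\tau_j$ decreasingly and put $\Theta'=\sum_{j\ge2}\tau_j$. Let $\mu=-x+\mathbf iy\ne0$ solve $T(\mu)=1$, with $y\ge0$. Then $x>0$, because otherwise every factor $1+\tau_j\mu$ would have modulus greater than $1$.

Suppose that $x\le1/(2\tau_2)$. If $y=0$, the factors with $j\ge2$ lie in $[1/2,1)$ and the first is below $1$, so $T<1$. Hence $y>0$. The arguments of the factors then lie in $(0,\pi)$ and sum to a multiple of $2\pi$, so those with $j\ge2$ sum to more than $\pi$. Each of these is at most $2\tau_jy$, which gives $y>1/\Theta'$.

Write $w_j=\tau_j/\Theta'$ and $X=x\Theta'$, so that $|1+\tau_j\mu|^2\ge(1-w_jX)^2+w_j^2$. For $j\ge2$ we have $w_jX\le1/2$, and therefore

$$
(1-w_jX)^2+w_j^2\ge(1-w_jX)^2(1+w_j^2)\ge e^{-4w_jX}(1+w_j^2).
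$$

For $j=1$, the triangle inequality gives $|1+\mathbf iw_1|\le(1+X)\,|1-w_1X+\mathbf iw_1|$, so

$$
(1-w_1X)^2+w_1^2\ge e^{-2X}(1+w_1^2).
$$

Multiplying and using $\sum_{j\ge2}w_j=1$, we find $1\ge e^{-6X}(1+\sum_jw_j^2)$. Consequently

$$
\sigma\ge\min\Bigl\{\frac1{2\tau_2},\ \frac1{6\Theta'}\ln\Bigl(1+\frac{\sum_j\tau_j^2}{\Theta'^2}\Bigr)\Bigr\}.
$$

Property (a) gives $\tau_2\le\beta_{(2)}/h$. The inequality $\sum_{j<k}\tau_j\tau_k\ge\Theta\Theta'/2$ and Eqs. (S7) and (S8) give $\Theta'\le2W\le CS'$. Since $V\ge16n$, Eq. (S8) also gives $\sum_j\tau_j^2\ge V/8$. This proves Eq. (S9).

Now let all $b_i\ge4$ and $\Gamma\le\Phi(\boldsymbol b)$. Then $b_i\le\beta_i\le2b_i$, so $\Phi(\boldsymbol\beta)\ge\Phi(\boldsymbol b)/8$. The second implication in Eq. (5) follows.

## S5. Necessary condition for stability

We show that

$$
\sigma\le C\,\Phi(\boldsymbol\beta)\qquad\text{for all positive }\boldsymbol\beta.\tag{S10}
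$$

We may assume $\sigma>0$. The main idea is that a large $\sigma$ makes $P$ nearly exponential near the origin. This would force $T$ to have small nonreal zeros, which Sec. S3 excludes.

*Step 1: Total damping.* Let $\mu_0=\mathbf i\sqrt2$ and $\mu_1=\mu_0+\delta/6$. At both points, the $i$th matrix in Eq. (S5) has norm at most $1+\delta/2+2\beta_i$. Hence $|T(\mu_0)|$ and $|T(\mu_1)|$ are at most

$$
Y:=2\Bigl(\frac{1+\delta/2}{1+\delta}\Bigr)^n\prod_i(1+2\beta_i).
$$

Since all $\operatorname{Re}z_j>0$, we have $|P(\mu_1)|\ge|P(\mu_0)|$. Equation (S6) then gives $1+Y\ge|\mu_1/\mu_0|\,(1-Y)$, so $Y\ge c$. Taking logarithms, we find $c_0\in(0,1]$ and $n_0$, depending only on $\delta$, such that

$$
2S\ \ge\ \ln(1+2\beta_{(1)})+2S'\ \ge\ c_0n\qquad(n\ge n_0).\tag{S11}
$$

*Step 2: Absence of nonreal zeros.* Let $0<s\le\sigma$ and $|\mu|\le s/2$. We have $|z_j|^{-2}\le s^{-1}\operatorname{Re}(1/z_j)$, and $|\ln(1+\zeta)-\zeta|\le|\zeta|^2$ for $|\zeta|\le1/2$. Summing principal logarithms gives

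$$
|\ln P(\mu)-W\mu|\le W|\mu|^2/s.\tag{S12}
$$

Take $s=\min\{\sigma,\sqrt h\}$ and $\xi=s/18$. By Eq. (S2), $\sigma\le C\xi$.

The disk $|\mu-2\mathbf i\xi|\le\xi$ consists of nonreal points with $|\mu|<\sqrt h$, so it contains no zero of $T$. Choose an odd integer $k$ with $|\pi k-2W\xi|\le\pi$. By Eq. (S6), the function

$$
\ln(\Theta\mu)+\ln P(\mu)-\mathbf i\pi k
$$

has no zero in the disk. It differs there from $W(\mu-2\mathbf i\xi)$ by at most $W\xi/2+2\pi+\ln3+|\ln(\Theta\xi)|$. By Rouché's theorem, this bound must be at least $W\xi$. Hence either $\Theta\xi\le1$ or

$$
W\xi\le15+2\ln(\Theta\xi).\tag{S13}
$$

*Step 3: Two upper bounds.* We claim that

$$
\sigma\le\frac C{S'}\ln\Bigl(1+\frac S{S'}\Bigr),\qquad \sigma\le\frac C{\beta_{(2)}}.\tag{S14}
$$

If $\Theta\xi\le1$, then $\sigma\le C/S$ and both bounds hold. Assume therefore Eq. (S13). Together with Eqs. (S7) and (S8), it gives

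$$
cS'\xi\le15+2\ln(S'\xi)+2\ln(\kappa S/S').
$$

Absorbing the term $\ln(S'\xi)$ into the left side proves the first bound.

The second bound is immediate if $7/\beta_{(2)}>\min\{\sqrt h,\sigma/2\}$, because $\sigma<3$. Otherwise let $-t$ be the zero supplied by property (b). Equation (S12) with $s=\sigma$ gives

$$
1=\Theta tP(-t)\ge\Theta t\,e^{-3Wt/2}.
$$

Inserting this into Eq. (S13) yields $W\xi\le15+3Wt+2\ln(\xi/t)$. Moreover, $Wt\ge cS'h/\beta_{(2)}\ge c$. If $\xi\ge t$, dividing by $Wt$ gives $\xi/t\le C+C\ln(\xi/t)$. In all cases $\xi\le Ct\le C/\beta_{(2)}$, as claimed.

*Step 4: Evenly distributed damping.* Fix a small $\eta\in(0,1/n_0)$ depending only on $\delta$. If $V\ge\eta S^2$, then $\ln(1+V/S'^2)\ge\eta\ln(1+S/S')$, and Eq. (S14) implies Eq. (S10).

Suppose instead that $V<\eta S^2$. Since $V\ge S^2/n$, we have $n>n_0$, and Eq. (S11) gives $V\ge cn$. Nonreal $\tau_j$ satisfy $|\tau_j|^2\le1/h$, so Eq. (S8) gives

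$$
U:=\sum_j|\tau_j|^2\le \frac V{h^2}+\frac{4n}h\le CV\le C\eta\,\Theta^2,
$$

with $C$ independent of $\eta$. Choose $\eta$ so that $U\le\Theta^2/256$.

On the disk $|\mu-2\pi\mathbf i/\Theta|\le65U/\Theta^3$ we then have $0<|\mu|\le8/\Theta$ and $|\tau_j\mu|\le1/2$. Thus

$$
\Bigl|\sum_j\ln(1+\tau_j\mu)-\Theta\mu\Bigr|\le64U/\Theta^2.
$$

By Rouché's theorem, the sum of logarithms equals $2\pi\mathbf i$ somewhere in the disk. That point is a nonzero solution of $T=1$. Therefore

$$
\sigma\le\frac{65U}{\Theta^3}\le\frac{CV}{S^3}\le\frac C{S'}\ln\Bigl(1+\frac V{S'^2}\Bigr),
$$

where the last step uses $V\le S^2$ and $S'\le S$. With the second bound in Eq. (S14), this completes the proof of Eq. (S10).

To return to $\boldsymbol b$, mark the quantities computed from it by a subscript $b$. Since $V_b/S_b'^2\ge1/(n-1)$,

$$
\frac V{S'^2}\le\frac{2V_b}{S_b'^2}+\frac{2n}{(n-1)^2}\le\frac{5V_b}{S_b'^2}.
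$$

Hence $\Phi(\boldsymbol\beta)\le5\Phi(\boldsymbol b)$, which proves the first implication in Eq. (5).

## S6. Threshold for nonidentical oscillators

We prove that

$$
s_n:=\sqrt{2-2\rho\cos(\pi/n)}\ \le\ \Gamma_{\rm het}\ \le\ \sqrt h+C/n.\tag{S15}
$$

Since $s_n\ge\sqrt h$, this gives the second formula in Eq. (2).

*Lower bound.* Set $\beta_i=2s_n$ for $i\ge2$ and let $\beta_1\to\infty$. Then $F(\mu)/(\beta_1\mu)$ converges to $\det(\mu^2+2s_n\mu+\mathbf L^{(1)})$. The tridiagonal Toeplitz matrix $\mathbf L^{(1)}$ has eigenvalues $2-2\rho\cos(\pi k/n)\ge s_n^2$ for $1\le k<n$. All $2n-2$ roots of the limit thus have real part $-s_n$. The one remaining $z_j$ tends to $+\infty$, because $\sum_jz_j=S$. So $\sigma\to s_n$, and every $\Gamma<s_n$ admits a stable profile with $b_i=\beta_i-\Gamma>0$.

*Upper bound.* Let $\boldsymbol\beta$ be any positive profile with $\sigma>\sqrt h$. By Eq. (S14), $\beta_{(2)}\le C$. We bound $S'$ from below and from above.

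The roots of $F$ are the eigenvalues of $\left(\begin{smallmatrix}\mathbf 0&\mathbf I\\-\mathbf L&-\mathbf B\end{smallmatrix}\right)$. Its Gershgorin disks have radius $1$ about $0$ and radius $4$ about each $-\beta_i$. If $\beta_{(1)}>\beta_{(2)}+8$, the disk about $-\beta_{(1)}$ is isolated and contains exactly one root. Otherwise all roots are bounded by $C$. In both cases we can label the roots so that $|z_1-\beta_{(1)}|\le C$ and $|z_j|\le C$ for $j\ge2$. From $\sum_jz_j=S$ we get

$$
S'\ge2(n-1)\sigma-C.\tag{S16}
$$

Next, $t_0\ge c$, and for $t_0\le t<\sqrt h$ we have $P(-t)>0$ and

$$
\frac d{dt}\ln[tP(-t)]=\frac1t-\sum_j\frac{\operatorname{Re}z_j-t}{|z_j-t|^2}\le C-cn(\sigma-\sqrt h).
$$

If the right side is nonnegative, then $\sigma\le\sqrt h+C/n$ and we are done. Otherwise $T(-t)=1-\Theta tP(-t)$ has positive derivative on this interval. By property (a), $T$ then has at most two zeros in $(-\sqrt h,0)$. Hence $\mathbf M(\sqrt h)$ has at most two negative eigenvalues.

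Remove the node carrying $\beta_{(1)}$, which leaves a path. For an arc $I$ of this path, let $\boldsymbol v_I$ be supported on $I$, with entries of modulus one whose phases cancel those of $\mathbf H$. Then $\boldsymbol v_I^*\mathbf H\boldsymbol v_I=h|I|+2\rho$, and so

$$
\boldsymbol v_I^*\mathbf M(\sqrt h)\boldsymbol v_I=E_0-E(I),\qquad E_0:=\frac{2\rho}{\sqrt h},\quad E(I):=\sum_{i\in I}(\beta_i-2\sqrt h).
$$

Suppose that $E$ of the whole path exceeds $3(E_0+2\beta_{(2)})$. Move along the path, end an arc as soon as its $E$ exceeds $E_0$, skip one node, and repeat. An arc and the following skipped node together contribute at most $E_0+2\beta_{(2)}$. We therefore obtain three mutually nonadjacent arcs with $E(I)>E_0$. The matrix $\mathbf M(\sqrt h)$ is negative definite on the span of their three vectors, a contradiction.

It follows that $S'\le2(n-1)\sqrt h+C$. Comparison with Eq. (S16) gives $\sigma\le\sqrt h+C/n$.

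## S7. Maximum gain over network structures

*Uniform networks.* Consider a connected, unweighted, uniform network without self-links. All in-degrees and out-degrees have the same value $k$.

At least $k$ links leave every nonempty proper set of nodes [12]. We recall the proof. The number $e(Z)$ of links leaving a set $Z$ equals the number entering it. Choose a smallest nonempty proper $Z$ minimizing $e$, so that $|Z|\le n/2$. If an image $Z'$ of $Z$ under a symmetry meets $Z$, then

$$
e(Z\cap Z')+e(Z\cup Z')\le2e(Z)
$$

forces $Z'=Z$. All nodes of $Z$ therefore have the same number $l\le|Z|-1$ of out-neighbors in $Z$. Connectivity gives $l<k$, so $e(Z)\ge(l+1)(k-l)\ge k$.

Now give every link the weight $2/k$. This is a change of $\varepsilon$ and does not affect the gain. Each cut then carries weight at least $4$, counting both directions. Gershgorin's theorem gives $y^2\le x(4-x)$ for every Laplacian eigenvalue $x+\mathbf iy$. The subspace $\boldsymbol 1^\perp$ is invariant under $\mathbf L$, and the eigenvalues of $\mathbf L$ there satisfy $x\ge x_*$, where $x_*$ is the smallest eigenvalue of $(\mathbf L+\mathbf L^T)/2$ on $\boldsymbol 1^\perp$.

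Project the standard basis vectors orthogonally onto the eigenspace of $x_*$. By uniformity the projections have equal length, and we normalize them to unit vectors $\boldsymbol v_i$. These sum to zero, and the angles $\varphi_{ij}$ between them satisfy

$$
nx_*=\sum_{i,j}A_{ij}(1-\cos\varphi_{ij}).
$$

We use the random-hyperplane argument of Ref. [13]. A random hyperplane through the origin separates $\boldsymbol v_i$ from $\boldsymbol v_j$ with probability $\varphi_{ij}/\pi$. Since the vectors sum to zero, it almost surely splits the nodes into two nonempty sets. Hence $\sum_{i,j}A_{ij}\varphi_{ij}\ge4\pi$. The total weight is $2n$, so the weighted mean angle is at least $\varphi_0=2\pi/n$.

For $n\ge8$, the tangent to $1-\cos\varphi$ at $\varphi_0$ lies below this function on $[0,\pi]$. Indeed, their difference has local minima only at $\varphi_0$ and $\pi$. Its value at $\pi$ is $1+\cos\varphi_0-(\pi-\varphi_0)\sin\varphi_0$, which decreases in $\varphi_0$ on $(0,\pi/4]$ and is positive at $\pi/4$. Averaging the tangent inequality gives

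$$
x_*\ge2(1-\cos\varphi_0)=x_1.
$$

By Sec. S2, $\Gamma_{\rm hom}$ is at least that of the ring with $\delta=1$. By Eq. (S2), $\Gamma_{\rm het}\le\sqrt2\,[1+o(1)]$. That ring itself has $\Gamma_{\rm het}\ge\sqrt2$ by Eq. (S15). Together with Eq. (2), these bounds prove Eq. (3).

*Undirected networks.* Let $\alpha>0$ be the second smallest eigenvalue of the symmetric matrix $\mathbf L$. Equation (S3) gives $\Gamma_{\rm hom}=\sqrt\alpha$, the known optimum for uniform damping [14].

Suppose that $\Gamma\ge2\sqrt\alpha$. The second smallest eigenvalue of $t^2-t\mathbf B+\mathbf L$ equals $\alpha$ at $t=0$. At $t=\Gamma/2$ it is less than $\alpha-\Gamma^2/4\le0$, because every $\beta_i>\Gamma$. So $F(-t)=0$ for some $t\in(0,\Gamma/2)$, and the state is unstable. Thus $\Gamma_{\rm het}\le2\Gamma_{\rm hom}$.

## S8. Dependence on symmetry and contrast

*Lower bounds in Eq. (6).* Suppose first that $R\le n/m$, with $m\ge1$. Assign $b_i=4R$ to an $m$-fold symmetric set of $m\lfloor n/(mR)\rfloor$ nodes and $b_i=4$ to the others. The size of this set lies between $n/(2R)$ and $n/R$, so $\sum_ib_i\le8n$ and $\sum_ib_i^2\ge8nR$. Therefore $\Phi(\boldsymbol b)\ge cR/n^2$, and Eq. (5) applies.

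If $R>n/m$ and $m\ge2$, use the profile just constructed for contrast $n/m$. If $R>n$ and $m=1$, take $b_1=4R$ and all other $b_i=4$, which gives

$$
\Phi(\boldsymbol b)\ge c\min\{1,\ n^{-1}\ln(1+R/n)\}.
$$

*Upper bounds in Eq. (6).* For bounded $n$ these follow from Eq. (S2), so we take $n$ large. For a stable profile, $\boldsymbol\beta$ has the symmetry of $\boldsymbol b$, has contrast at most $R$, and satisfies Eq. (S11).

If $m\ge2$, then $\beta_{(1)}\le S\min\{R/n,1/m\}$ and $S'\ge S/2\ge cn$. Since $V\le\beta_{(1)}S$, Eq. (S10) gives

$$
\Gamma<\sigma\le\frac{CV}{S'^3}\le\frac Cn\min\Bigl\{\frac Rn,\frac1m\Bigr\}.
$$

If $m=1$, put $\zeta=\beta_{(1)}/S'\le2R/n$. Then $V/S'^2\le\zeta+\zeta^2$, so Eq. (S10) gives

$$
\sigma\le \frac C{S'}\ln\Bigl(1+\frac Rn\Bigr).
$$

When $S'\ge c_0n/4$, this and Eq. (S2) give the claim. When $S'<c_0n/4$, we have $2\beta_{(1)}=2\zeta S'\le R$, and Eq. (S11) yields $\ln(1+R)\ge c_0n/2$. For large $n$, this implies $n^{-1}\ln(1+R/n)\ge c_0/4$, and the claim follows from $\sigma<3$.

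## References

[1] T. Nishikawa and A. E. Motter, Phys. Rev. Lett. **117**, 114101 (2016).

[2] Y. Zhang, T. Nishikawa, and A. E. Motter, Phys. Rev. E **95**, 062215 (2017).

[3] F. Molnar, T. Nishikawa, and A. E. Motter, Nat. Phys. **16**, 351 (2020).

[4] F. Molnar, T. Nishikawa, and A. E. Motter, Nat. Commun. **12**, 1457 (2021).

[5] Y. Zhang, J. L. Ocampo-Espindola, I. Z. Kiss, and A. E. Motter, Proc. Natl. Acad. Sci. U.S.A. **118**, e2024299118 (2021).

[6] D. P. Buser, B. Bandyopadhyay, and A. E. Motter, arXiv:2610.40762 (2026).

[7] A. N. Montanari, P. Zanin, and A. E. Motter, arXiv:2609.25226 (2026).

[8] H. Hao and P. Barooah, arXiv:1108.1844 (2011).

[9] Y. Liu, Y. Zeng, L. Li, and S. Chen, arXiv:2106.03420 (2021); F. Roccati, arXiv:2105.01197 (2021). The first of these also finds a critical impurity strength exponential in the lattice size.

[10] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996); I. Ya. Goldsheid and B. A. Khoruzhenko, Phys. Rev. Lett. **80**, 2897 (1998).

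[11] A. C. Barato and U. Seifert, Phys. Rev. E **95**, 062409 (2017); R. Xu and C. Meng, arXiv:2608.22934 (2026).

[12] Y. O. Hamidoune, J. Combin. Theory Ser. B **30**, 1 (1981).

[13] M. X. Goemans and D. P. Williamson, J. ACM **42**, 1115 (1995).

[14] A. E. Motter, S. A. Myers, M. Anghel, and T. Nishikawa, Nat. Phys. **9**, 191 (2013).
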